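# A short proof of Nash convergence for mean-based learning in first-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Hu, Lin and Zheng determined when mean-based learners converge to a Nash equilibrium of a repeated first-price auction. We give a short, self-contained proof of their full theorem. One application of the strong law of large numbers makes the problem deterministic. One inequality then eliminates the low bids, and a doubling argument settles the case of two highest-value bidders. The proof includes a clause that was previously only sketched.

## 1. The theorem

There are $N\ge2$ bidders with fixed values $v^i\in\{1,\dots,V\}$. In each round $t=1,2,\dots$, bidder $i$ bids $b^i_t\in\{0,\dots,v^i-1\}$. The highest bidder wins and pays her bid, with ties broken uniformly. Let $v=\max_i v^i$. Call the bidders of value $v$ the *top bidders*, and let $m$ be their number.

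Let $u^i_t(b)\in[0,V]$ be what the bid $b$ would earn $i$ against her rivals' bids in round $t$. It is $0$ if a rival bids above $b$. Otherwise it is $(v^i-b)/(r+1)$, where $r$ is the number of rivals who bid $b$. The *average payoff* and the *gap* of $b$ after $t$ rounds are

$$\alpha^i_t(b)=\frac1t\sum_{s\le t}u^i_s(b),\qquad g^i_t(b)=\max_{b'}\alpha^i_t(b')-\alpha^i_t(b)\in[0,V],$$

with $g^i_0=0$.

Let $H_t$ be the history of the first $t$ rounds, and let $x^i_t(b)=\Pr[b^i_t=b\mid H_{t-1}]$. Bidder $i$ is *mean-based* [1, 2] if there are nonnegative numbers $\gamma_t\to0$ such that

$$g^i_{t-1}(b)>V\gamma_t\quad\Longrightarrow\quad x^i_t(b)\le\gamma_t .$$

The bidders may use different algorithms. By taking a maximum, we may assume that they share the sequence $\gamma_t$.

A statement holds *usually* if it fails in only $o(T)$ of the first $T$ rounds. Finitely many statements that usually hold also usually hold together. Define two events.

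- **High:** usually all top bidders bid $v-1$, and $x^i_t(v-1)\to1$ for every top bidder $i$.
- **Low:** usually all top bidders bid $v-2$.

**Theorem** (Deng, Hu, Lin and Zheng [1]). *Suppose that all bidders are mean-based.*

**(a)** *If $m\ge3$, then High holds almost surely.*

**(b)** *If $m=2$, then almost surely High or Low holds. If in addition some bidder has value $v-1$, then High holds almost surely.*

**(c)** *There is an example with $m=2$ in which Low holds but the mixed strategies do not converge to a Nash equilibrium.*

**(d)** *There is an example with $m=1$ in which the fraction of rounds with Nash equilibrium play does not tend to $1$, and the mixed strategies do not converge to a Nash equilibrium.*

These are Theorem 4, Theorem 5, Proposition 6 and Example 7 of [1].

The limiting profiles in (a) and (b) are Nash equilibria. If $m\ge2$ top bidders bid $v-1$, each earns $1/m$ and would earn $0$ by deviating, and nobody else can win. Now suppose that $m=2$, both top bidders bid $v-2$, and nobody has value $v-1$. Then each earns $1$ and would earn at most $1$ by deviating, and again nobody else can win. So High gives time-average and last-iterate convergence to equilibrium, and Low gives time-average convergence.

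## 2. Previous work and what is new

To my knowledge, the only previous proof of the whole theorem is that of [1], in its Section 4 and Appendices A and B. Extending a technique of Feng et al. [3], it partitions time in three different ways and applies Azuma's inequality on every block. It tracks three auxiliary sequences of frequency bounds and sums the failure probabilities. For the second sentence of (b), it gives a sketch and omits the formal proof.

Several other results concern the elimination of dominated actions.

- Hon-Snir, Monderer and Sela [4] treated fictitious play in first-price auctions. The idea of eliminating bids from the bottom up goes back to them.
- Bichler, Durmann and Oberlechner [5] generalized the technique of [1]. They showed that in any finite game, mean-based play converges almost surely to the correlated rationalizable actions. Arunachaleswaran et al. [6] proved convergence to competitive prices in a Bertrand duopoly.
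- Nisan and Zerah [7] gave a simple elimination argument, based on upper time averages, for a wider class of learners. Its conclusion is about expected frequencies, and it requires strict domination by a pure action. In our auction with a common value $v\ge N$, no bid is dominated in that sense.

No theorem on rationalizability or strict dominance gives (b). When nobody has value $v-1$, both $v-2$ and $v-1$ are equilibrium bids, so both survive elimination. One must still show that play cannot keep mixing them or moving between them.

**What is new** is the proof, which is simpler in four places.

1. Probability is used once, to show that the gaps of the bids actually made sum to $o(T)$. There are no concentration inequalities, conditioning events or failure probabilities.
2. The single inequality $u(k)\le\frac34u(k+1)$ replaces three separate payoff analyses in [1]: Lemma 8, Lemma 9 and the last claim of Appendix A.1.3.
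3. A one-paragraph doubling argument proves the dichotomy in (b), which occupies most of Appendix A.1 of [1]. The sketched clause then has a complete proof in a few lines.
4. The example for (c) is checked by one calculation and works with probability $1$. The example in [1] needs an induction with Chernoff bounds and is shown to work with probability at least $1/2$.

Some ingredients are borrowed. Eliminating actions by a limiting argument, without rates, is in the spirit of Milgrom and Roberts [8] and of [7]. Viewing a learner as an approximate best responder with vanishing error is familiar from weakened fictitious play [9]. Inequality (3) below, the plan of Step 4 and the ideas behind both examples come from [1]. No result from these papers is assumed.

## 3. Proof of (a) and (b)

If $v=1$, the only bid is $v-1$ and High holds. So assume $v\ge2$.

### Step 1. Removing the randomness

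For each bid, either its gap is at most $V\gamma_t$ or its probability is at most $\gamma_t$. In both cases,

$$x^i_t(b)\,g^i_{t-1}(b)\le V\gamma_t. \tag{1}$$

**Lemma 1.** *Almost surely, for every bidder $i$,*

$$\sum_{t\le T}g^i_{t-1}(b^i_t)=o(T). \tag{2}$$

*Proof.* Let $Y_t=g^i_{t-1}(b^i_t)\in[0,V]$. Summing (1) over $b$ gives $\mathbb E[Y_t\mid H_{t-1}]\le V^2\gamma_t\to0$. So it suffices that $S_T=\sum_{t\le T}\bigl(Y_t-\mathbb E[Y_t\mid H_{t-1}]\bigr)$ is $o(T)$ almost surely.

This is the strong law for bounded martingale differences, whose proof we recall. The increments are orthogonal, so $\mathbb E S_T^2\le V^2T$. Hence $\sum_n(S_{n^2}/n^2)^2$ has finite mean, and $S_{n^2}/n^2\to0$ almost surely. Finally, $|S_T-S_{n^2}|\le2nV$ for $n^2\le T<(n+1)^2$. ∎

**Fix an outcome on which (1) and (2) hold.** The rest of the proof is deterministic, and all $o(\cdot)$ terms refer to this outcome.

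Call a bid $b$ *dead for $i$* if $\liminf_t g^i_t(b)>0$. If $b$ is dead for $i$, then $x^i_t(b)\to0$ by (1), and $i$ usually does not bid $b$ by (2). So **High holds whenever all bids below $v-1$ are dead for all top bidders.**

### Step 2. Eliminating the low bids

**Lemma 2.** *Let $i$ be a top bidder and let $0\le k\le v-2$. Put $r=1$ if $k\le v-3$, and $r=2$ if $k=v-2$. If usually at least $r$ rivals of $i$ bid $k$ or more, then $k$ is dead for $i$.*

*Proof.* Consider a round in which at least $r$ rivals bid $k$ or more. We claim that

$$u^i_t(k)\le\tfrac34\,u^i_t(k+1).$$

If some rival bids above $k$, the left side is $0$. Otherwise $k$ ties with at least $r$ rivals, while $k+1$ wins outright. Then, by the choice of $r$,

$$u^i_t(k)\le\frac{v-k}{r+1}\le\frac34(v-k-1)=\frac34\,u^i_t(k+1).$$

Let $A_t=\max_b\alpha^i_t(b)$. Averaging over rounds gives $\alpha^i_t(k)\le\frac34A_t+o(1)$. Nobody can outbid $v-1$, so $A_t\ge\alpha^i_t(v-1)\ge1/N$. Therefore $g^i_t(k)\ge\frac1{4N}-o(1)$. ∎

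Suppose that all bids below $k$ are dead for all top bidders, which is vacuously true for $k=0$. Then each top bidder usually has at least $m-1$ rivals who bid $k$ or more. So Lemma 2 and induction on $k$ show the following.

- If $m\ge2$, all bids below $v-2$ are dead for all top bidders.
- If $m\ge3$, so is $v-2$.

This proves (a).

### Step 3. Two top bidders

Let the top bidders be $1$ and $2$, and let $(i,j)$ be either ordering of them. By Step 2, each usually bids $v-2$ or $v-1$. Let $f^j_t$ be the fraction of the first $t$ rounds in which $j$ bids $v-1$.

When $j$ bids $v-1$, the bids $v-1$ and $v-2$ would earn $i$ exactly $\frac12$ and $0$. When $j$ bids $v-2$, they would earn her $1$ and at most $1$. Hence

$$g^i_t(v-2)\ge\tfrac12f^j_t-o(1). \tag{3}$$

If $f^1_t\to0$ and $f^2_t\to0$, then Low holds. Otherwise, fix $\varepsilon\in(0,\frac12)$ such that $\max(f^1_T,f^2_T)\ge\varepsilon$ for infinitely many $T$. We claim that for all sufficiently large $T$, and for both orderings,

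$$f^j_T\ge\varepsilon\quad\Longrightarrow\quad f^i_{2T}\ge\varepsilon. \tag{4}$$

Indeed, suppose $f^j_T\ge\varepsilon$. For $T\le t<2T$ we have $f^j_t\ge\varepsilon/2$, so (3) gives $g^i_t(v-2)\ge\varepsilon/5$ once $T$ is large. By (2) at time $2T$, bidder $i$ bids $v-2$ in only $o(T)$ of the rounds $T+1,\dots,2T$. She also bids lower in only $o(T)$ of them. So $f^i_{2T}\ge\frac12-o(1)\ge\varepsilon$, which proves (4).

Now take one large $T$ and one $j$ with $f^j_T\ge\varepsilon$, and apply (4) repeatedly. We get $f^j\ge\varepsilon$ at times $T,4T,16T,\dots$ and $f^i\ge\varepsilon$ at times $2T,8T,32T,\dots$. The counts $tf^1_t$ and $tf^2_t$ never decrease, so $f^1_t,f^2_t\ge\varepsilon/4$ for all $t\ge2T$. By (3), the bid $v-2$ is dead for both top bidders, so High holds.

### Step 4. A third bidder of value $v-1$

Suppose that bidder $3$ has value $v-1$ and that Low holds. When both top bidders bid $v-2$, nobody bids more. In such a round, the bid $v-2$ would earn bidder $3$ at least $1/N$, and each of her other bids would earn $0$. So her other bids are dead, and she usually bids $v-2$.

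Bidder $1$ now usually has two rivals who bid $v-2$. By Lemma 2, the bid $v-2$ is dead for bidder $1$, which contradicts Low. This completes the proof of (b). ∎

## 4. Proof of (c) and (d)

A *script* prescribes a distribution over bids for each round. Given a script and a sequence $\gamma_t\to0$, consider the following algorithm. In round $t$, follow the script if every bid in its support has gap at most $V\gamma_t$. Otherwise, make a bid of gap $0$. This algorithm is mean-based against all opponents. In each example we check that nobody ever leaves the script.

**(c)** Take two bidders of value $3$, and $\gamma_t=t^{-1/2}$. Both use the same script: bid $1$, except when $t$ is a perfect square, and then bid $1$ or $2$ with probability $\frac12$ each.

Suppose both have followed the script for $t$ rounds. Then each bidder's rival has bid $2$ with frequency $f\le t^{-1/2}$. The average payoffs of the bids $0,1,2$ are

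$$0,\qquad 1-f,\qquad 1-f/2.$$

So the bids $1$ and $2$ have gaps at most $f/2\le\gamma_{t+1}$, and both bidders follow the script again.

Thus Low holds on every outcome. In every square round, however, the mixed profile is the same non-equilibrium profile, in which bidding $2$ earns $\frac34$ and bidding $1$ earns $\frac12$. So the mixed profiles do not even approach the set of Nash equilibria. ∎

**(d)** This is the example of [1] with smaller numbers. Take values $4,2,2$ and $\gamma_t=0$, so that the algorithm is Follow the Leader with a particular tie-breaking rule. The scripts repeat the cycle of profiles

$$(2,1,0),\quad(2,0,1),\quad(2,0,0).$$

While the scripts are followed, every bid earns bidders $2$ and $3$ nothing, so all their gaps are $0$. At every time, the highest rival bid faced by bidder $1$ has been $1$ with frequency $q\ge\frac23$. Her average payoffs from the bids $0,1,2,3$ are

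$$\tfrac43(1-q),\qquad 3-\tfrac32q,\qquad 2,\qquad 1.$$

So the bid $2$ has gap $0$, and the scripts are followed forever. Every third round has the profile $(2,0,0)$. This is not an equilibrium, because bidder $1$ would earn $3$ by bidding $1$. Both kinds of convergence therefore fail. ∎

## 5. A finite-time bound

This section is not needed for the theorem. It shows that the short argument also gives an explicit bound, exponential in $v$ like the one noted in [1].

Let $m\ge3$ and fix $T$. Let $R$ be the left side of (2), summed over the top bidders. By (1), $\mathbb ER\le mV^2\sum_{t\le T}\gamma_t$. Let $L_k$ count the rounds up to $T$ in which some top bidder bids below $k$.

For a top bidder $i$, $k\le v-2$ and $1\le t\le T$, the proof of Lemma 2 gives

$$g^i_t(k)\ge\frac1{4N}-\frac{VL_k}{t}.$$

So after round $8NVL_k+1$, each bid of $k$ by a top bidder adds at least $\frac1{8N}$ to $R$. Hence $L_{k+1}\le(8NV+1)L_k+1+8NR$. Since $L_0=0$, the number of non-equilibrium rounds up to $T$ is at most

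$$L_{v-1}\le(8NV+1)^{v-1}(1+R).$$
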